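\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cq{{\mathcal Q}}
\def\cp{{\mathcal P}}
\def\cs{{\mathcal S}}
\def\cm{{\mathcal M}}
\def\cc{{\mathcal C}}
\def\ls{\lesssim}
\def\la{\langle}
\def\ra{\rangle}
\def\ez{\epsilon}
\def\BMO{{\rm BMO}}
\DeclareMathOperator{\avg}{avg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Necessary and Sufficient Conditions for the Littlewood--Paley and
Calder\'on--Zygmund Theories of Hardy Spaces Associated with Ball Quasi-Banach Function Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30; Secondary 42B25, 42B20, 46E30.
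\endgraf {\it Key words and phrases.} Hardy space, ball quasi-Banach function space, Littlewood--Paley function,
Riesz transform, extrapolation, Orlicz-slice space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad In this article, we determine all ball quasi-Banach function spaces $X$
whose Hardy space $H_X(\rn)$ is characterized by the Lusin area function, is characterized by the
Littlewood--Paley $g$-function, or is preserved by the Riesz transforms. Each of these properties holds
if and only if $X$ supports a Fefferman--Stein vector-valued maximal inequality.
No convexity, concavity or maximal estimate is assumed, and either half of either square function
characterization already implies the whole theory. If a convexification of $X$ is normed, one arbitrary
non-scalar homogeneous singular integral can replace the Riesz transforms, and the customary hypothesis
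on the associate space is also necessary. For two unrelated spaces, we show that the Riesz transforms map
$H_X(\rn)$ into $Y$ if and only if all smooth Calder\'on--Zygmund operators do, and we characterize
this by an inequality for Carleson sums. Applications are given to Orlicz-slice, variable and weighted Hardy spaces.}
\end{minipage}
\end{center}

\section{Introduction}

The real-variable theory of $H^p(\rn)$ rests on two results of Fefferman and Stein \cite{fs}:
maximal functions and square functions define the same space, and singular integrals act on it.
Both have been carried over to many other scales, for instance to weighted spaces \cite{gw,bui,st},
to variable exponents \cite{cw} and, by Zhang, Yang, Yuan and Wang \cite{zyyw}, to Orlicz-slice spaces.
The last work uses the general theory of Sawano, Ho, Yang and Yang \cite{shyy}, in which $L^p(\rn)$ is replaced
by a ball quasi-Banach function space $X$. That theory and its continuations, such as \cite{cwyz},
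make two assumptions. Let $\cm$ be the Hardy--Littlewood maximal operator and
$\cm^{(\theta)}f:=[\cm(|f|^\theta)]^{1/\theta}$. The first assumption is that, for some $0<\theta<r<\infty$,
\begin{equation}\label{FS}
\Big\|\Big\{\sum_j[\cm^{(\theta)}f_j]^r\Big\}^{1/r}\Big\|_X\ls\Big\|\Big\{\sum_j|f_j|^r\Big\}^{1/r}\Big\|_X .
\end{equation}
The second is that a convexification $X^{1/s}$ is a Banach space and that $\cm$, or a powered version of it,
is bounded on its associate space. Verifying these assumptions is a central task in \cite{zyyw}.
It is natural to ask whether they are needed by the theorems or only by their proofs.

Converse results are known for Banach function spaces themselves. Rutsky \cite{ru} proved that the Riesz
transforms are bounded on such a space $X$ if and only if $\cm$ is bounded on $X$ and on $X'$.
Nieraeth \cite{ni} showed that one non-degenerate operator suffices when $X$ is order continuous, and
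Sawano, Izuki and Noi \cite{sin} proved that the vector-valued maximal inequality is equivalent to the same
condition. Lerner \cite{le24} described this condition by means of the local maximal operator, and proved
in \cite{le26} that the bound on $X'$ follows from the bound on $X$ when $X$ is concave.
For weights, relations between square function estimates and $A_\infty$ go back to Gundy and Wheeden \cite{gw}
and Wilson \cite{wi}; see also Kenig, Kirchheim, Pipher and Toro \cite{kkpt} for elliptic measures.
The Banach space arguments test operators on positive functions and use duality. They do not apply to
$H_X(\rn)$, which in general is neither a lattice nor locally convex, and may contain no nontrivial positive function.
We know of no earlier converse theorem for the spaces $H_X(\rn)$.

In this article, we give a complete answer. As soon as $H_X(\rn)$ is well defined, each of the estimates
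\begin{gather*}
\|S(f)\|_X\ls\|f\|_{H_X},\qquad \|f\|_{H_X}\ls\|S(f)\|_X,\qquad
\sum_{j=1}^n\|R_jf\|_{H_X}\ls\|f\|_{H_X},\\
\|g(f)\|_X\ls\|f\|_{H_X},\qquad \|f\|_{H_X}\ls\|g(f)\|_X
\end{gather*}
is equivalent to \eqref{FS}, and hence to every other one. Thus the first assumption is necessary.
The second can be omitted altogether, and it is necessary too whenever some $X^{1/s}$ is normed.

In Section \ref{s2}, we study the spaces satisfying \eqref{FS}. We describe them by a scalar condition and
prove an extrapolation theorem for them which needs no associate space (Theorem \ref{lat}).
This yields the sufficiency in the Littlewood--Paley characterizations.

In Section \ref{s3}, we state the main results: Theorem \ref{LP} on square functions, Theorem \ref{CZ}
on singular integrals, and Theorem \ref{two} on singular integrals from $H_X(\rn)$ to an arbitrary second space $Y$.

Section \ref{s4} contains their proofs. The main work is the construction of three kinds of test functions with
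many vanishing moments. The first are bounded, but have large square functions on a prescribed small set; the
nested open sets behind them are similar to those in \cite{kkpt}. The second come from the Fefferman--Stein
decomposition of $\BMO$. The third dominate the square of their own square function, up to constants,
and are obtained by solving a quadratic equation. The tails of the last two kinds have unbounded sums,
which we absorb by a bootstrap on the best constant for a bounded number of cubes.

In Section \ref{s5}, we apply the results to Orlicz-slice, variable and weighted Hardy spaces, and to
the Littlewood--Paley inequality on ball Banach function spaces.

We end this section with notation. Cubes have sides parallel to the axes. A cube $Q$ has center $c_Q$ and side length
$\ell_Q$, and $\avg_Qf:=|Q|^{-1}\int_Qf$. The operator $\cm$ is uncentered and uses open cubes.
For a family $\cq$ of cubes, let
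$$U(\cq,R):=\bigcup_{Q\in\cq}RQ,\qquad \omega_Q(x):=\Big(1+\frac{|x-c_Q|_\infty}{\ell_Q}\Big)^{-1},\qquad
\omega_\cq:=\sup_{Q\in\cq}\omega_Q .$$
Let $Q_0$ be the unit cube centered at $0$. Fix $\phi\in C_c^\infty(2Q_0)$ with $0\le\phi\le1$ and $\phi=1$ on
$\frac32Q_0$. For $\phi$, and for the function $\zeta$ used later, we write $\phi_Q(x):=\phi((x-c_Q)/\ell_Q)$.
For $t>0$, $\varphi_t:=t^{-n}\varphi(\cdot/t)$. The symbol $L_c^\infty$ denotes the bounded functions with
compact support, and $R_j$ is the $j$th Riesz transform. Constants in $\ls$ and $\sim$ may depend on the spaces,
the operators and the fixed parameters, but not on the functions, sets or cubes involved.
The \emph{Vitali lemma} means that any finite family of cubes has a disjoint subfamily such that each original
cube meets a selected cube $P$ that is at least as large, and hence lies in $3P$.

\section{Balanced ball quasi-Banach function spaces}\label{s2}

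Following \cite{shyy}, a quasi-Banach space $X$ of measurable functions on $\rn$, identified almost everywhere,
is a \emph{ball quasi-Banach function space} if it contains the characteristic functions of balls,
$|h|\le|f|$ implies $\|h\|_X\le\|f\|_X$, and $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$.
Here $\|f\|_X:=\infty$ for $f\notin X$. The last condition, the \emph{Fatou property}, lets us reduce countable
families to finite ones, which we do without comment. By the Aoki--Rolewicz theorem, there is $\nu\in(0,1]$ such that
\begin{equation}\label{AR}
\Big\|\sum_j|f_j|\Big\|_X^\nu\ls\sum_j\|f_j\|_X^\nu .
\end{equation}
Let $\|f\|_{X^{1/s}}:=\||f|^{1/s}\|_X^s$. We call $X$ \emph{convex} if this is a norm for some $s>0$, and hence
for all smaller $s$. Not every quasi-Banach lattice can be renormed to be convex \cite{ka}. The associate space of $Y$
is given by $\|v\|_{Y'}:=\sup\{\int|hv|:\|h\|_Y\le1\}$.

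For $\eta\in(0,1)$ and a measurable set $E$, let $E^\eta:=\{\cm\chi_E>\eta\}$. The \emph{local maximal operator}
$m_\eta f(x):=\sup_{Q\ni x}(f\chi_Q)^*(\eta|Q|)$, where $*$ denotes the decreasing rearrangement, satisfies
$\{m_\eta f>\lambda\}=\{|f|>\lambda\}^\eta$.

\begin{definition}
The space $X$ is \emph{balanced} if, for every sufficiently small $\eta>0$, there is a constant $C_{(\eta)}$ such that,
for all measurable $f$,
\begin{equation}\label{bal}
2\|f\|_X\le\|m_\eta f\|_X\le C_{(\eta)}\|f\|_X .
\end{equation}
\end{definition}

For Banach function spaces, the two halves of \eqref{bal} were studied in \cite{le24} and \cite{lp}, respectively.
For a sequence $\{E_k\}_{k\in\zz}$ of measurable sets, not necessarily nested, we write
$$\la E_k\ra_X:=\Big\|\sup_k2^k\chi_{E_k}\Big\|_X\sim\Big\|\sum_k2^k\chi_{E_k}\Big\|_X .$$
If $E_k=\{|f|>2^k\}$, then $\la E_k\ra_X\le\|f\|_X\le2\la E_k\ra_X$.
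A \emph{Carleson sum} is a function $u=\sum_ic_i\chi_{Q_i}$ with $c_i>0$ and
$\sum_{Q_i\subset P}c_i|Q_i|\le|P|$ for every cube $P$. We shall use three conditions.
\begin{enumerate}
\item[(D)] For all countable families $\cq_k$ of cubes, $\la U(\cq_k,2)\ra_X\ls\la U(\cq_k,1)\ra_X$.
\item[(S)] For every $\ez>0$, there is $\eta\in(0,1)$ such that $\la E_k\ra_X\le\ez\la E_k^\eta\ra_X$ for all sequences $\{E_k\}$.
\item[(C)] For all Carleson sums $u_k$, $\|\sum_k2^ku_k\|_X\ls\la\{u_k>0\}\ra_X$.
\end{enumerate}
If (D) holds, iteration gives $\gamma>0$ such that, for $R\ge1$ and $b>\gamma$,
\begin{equation}\label{dil}
\la U(\cq_k,R)\ra_X\ls R^\gamma\la U(\cq_k,1)\ra_X,\qquad
\Big\|\sum_k2^k\omega_{\cq_k}^b\Big\|_X\ls\la U(\cq_k,1)\ra_X .
\end{equation}
The second estimate follows from the first, \eqref{AR} and $\omega_\cq^b\ls\sum_{l\ge0}2^{-lb}\chi_{U(\cq,2^l)}$.

\begin{theorem}\label{lat}
For any ball quasi-Banach function space $X$, the following are equivalent.
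\begin{enumerate}
\item[\rm(i)] $X$ is balanced.
\item[\rm(ii)] Inequality \eqref{FS} holds for some $0<\theta<r<\infty$.
\item[\rm(iii)] There are $s,\Lambda,C\in(0,\infty)$ such that $\|f\|_X\le C\|h\|_X$ whenever
$\int|f|^sw\le\int|h|^sw$ for all weights $w$ with $\cm w\le\Lambda w$.
\item[\rm(iv)] {\rm(D)} and {\rm(S)} hold.
\item[\rm(v)] {\rm(D)} and {\rm(C)} hold.
\end{enumerate}
In this case, $\cm$ is bounded on $X^{1/s}$ for all small $s$, and it is bounded on $(X^{1/s})'$ whenever it is bounded
on $X^{1/s}$. Conversely, if $X^{1/s}$ is normed and $\cm$ is bounded on $(X^{1/s})'$, then $X$ is balanced.
\end{theorem}

We need three lemmas. A family $\cs$ of cubes is \emph{sparse} if there are disjoint sets $F_Q\subset Q$ with
$|F_Q|\ge|Q|/2$. In this case, $\frac12\sum_{Q\in\cs}\chi_Q$ is a Carleson sum.

\begin{lemma}\label{geo}
\begin{enumerate}
\item[\rm(i)] $(E^\eta)^\delta\subset E^{9^{-n}\eta\delta}$ for $\eta,\delta\in(0,1)$.
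\item[\rm(ii)] If $\eta\le2^{-n-1}$ and $j\in\nn$, then $m_{2^{-j}}f\le m_\eta^jf$, where $m_\eta^j$ is the $j$th iterate.
\item[\rm(iii)] If $E$ is bounded, $m\in\nn$ and $\eta=2^{-(n+1)m}$, there is a sparse family $\cs$ of cubes in $E^\eta$
with $m\chi_E\le\sum_{Q\in\cs}\chi_Q$ almost everywhere.
\item[\rm(iv)] If $F\ge0$ and $\avg_Pe^F\le4$, there is a sparse family $\cs$ of subcubes of $P$ with
$F\ls\sum_{Q\in\cs}\chi_Q$ almost everywhere on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $x\notin E^{9^{-n}\eta\delta}$ and $P\ni x$. If a cube $Q$ meets $P$ and $\ell_Q\ge\ell_P$, then $x\in3Q$,
so $E$ has density less than $\eta$ in $Q$. The weak type estimate therefore gives
$|E^\eta\cap P|\le3^n\eta^{-1}|E\cap3P|\le\delta|P|$.

For (ii), let $P$ be a cube. Either $P\subset E^\eta$, or the Calder\'on--Zygmund decomposition in $P$ gives
$|E\cap P|\le2^n\eta|E^\eta\cap P|\le\frac12|E^\eta\cap P|$. So, if $|E\cap P|>2^{-j}|P|$, then $P$ lies in the $j$th iterate
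of $E\mapsto E^\eta$. Apply this to the level sets of $|f|$.

For (iii), take the maximal dyadic cubes with $\avg_Q\chi_E>2^{-(n+1)i}$, for $i=1,\dots,m$.
For (iv), take $P$ and the maximal dyadic subcubes of $P$ with $\avg_Qe^F>4\cdot2^{(n+1)i}$, for $i\in\nn$.
In both cases, the next generation occupies at most half of each cube.
\end{proof}

\begin{lemma}\label{osc}
Let $G=\sum_ic_i\phi_{Q_i}$ be a finite sum with $c_i\ge0$, and
$\cc(x):=\sup_{P\ni x}|P|^{-1}\sum_{Q_i\subset P}c_i|Q_i|$. Then
$\|G\|_{\BMO}\ls\|\cc\|_\infty$ and $m_\eta G\le G+C\eta^{-1}\cc$, where $C$ depends only on $n$ and $\phi$.
\end{lemma}

\begin{proof}
Let $x\in P$, and write $G=G_1+G_2$, where $G_1$ collects the cubes with $\ell_{Q_i}\le\ell_P$.
Those of them which contribute on $P$ lie in $4P$, so $\avg_PG_1\ls\cc(x)$. For $j\ge0$, the contributing cubes with
$2^j\ell_P<\ell_{Q_i}\le2^{j+1}\ell_P$ lie in $2^{j+3}P$, so their coefficients have sum $\ls\cc(x)$.
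Hence $|\nabla G_2|\ls\cc(x)/\ell_P$ on $P$. This gives the first assertion. It also gives
$G\le G_1+G(x)+C\cc(x)$ on $P$, and the second assertion follows from the Chebyshev inequality.
\end{proof}

The next lemma adapts arguments from \cite{lp} and \cite{le24}.

\begin{lemma}\label{abs}
Let $X$ be balanced. Then $\cm$ is bounded on $X^{1/s}$ for all small $s$. Moreover, for every $s>0$ and all $G$, $\cc$
as in Lemma \ref{osc}, $\|G\|_{X^{1/s}}\ls\|\cc\|_{X^{1/s}}$.
\end{lemma}

\begin{proof}
Fix $\eta\le2^{-n-1}$ as in \eqref{bal}. Integrating rearrangements gives
$\cm(|f|^s)\le\sum_{j\ge1}2^{-j}(m_{2^{-j}}f)^s$. By Lemma \ref{geo}(ii),
$\cm^{(s)}f\ls\sum_j2^{-j/(2s)}m_\eta^jf$. So $\cm^{(s)}$ is bounded on $X$ once $2^{1/(2s)}>C_{(\eta)}$.

Now let $Y:=X^{1/s}$ and $\delta:=(9^{-n}\eta)^j$. By \eqref{bal}, Lemma \ref{geo}(i) and Lemma \ref{osc},
$$2^{js}\|G\|_Y\le\|m_\eta^jG\|_Y\le\|m_\delta G\|_Y\ls\|G\|_Y+\delta^{-1}\|\cc\|_Y,$$
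with a constant independent of $j$. Since $\|G\|_Y<\infty$, it remains to take $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lat}]
(i)$\Rightarrow$(iii). Let $s$ be any number such that $\cm$ is bounded on $Y:=X^{1/s}$. Then $Y\subset L^1_{\rm loc}$.
For nonnegative $h,h'$, write $h'\prec h$ if $h'\le\sum_i(\avg_{Q_i}h_i)\chi_{Q_i}$ for finitely many cubes $Q_i$
and functions $h_i\ge0$ with $\sum_ih_i\le h$. This relation is preserved by convex combinations.
For the coefficients $c_i=\avg_{Q_i}h_i$, we have $\cc\le\cm h$. So Lemma \ref{abs} gives $C_0\ge1$ with
$\|h'\|_Y\le C_0\|h\|_Y$ whenever $h'\prec h$. Also, for bounded $v\ge0$,
\begin{equation}\label{supp}
\sup_{h'\prec h}\int h'v=\int h\,\cm v .
\end{equation}
Indeed, ``$\le$'' is immediate. For ``$\ge$'', approximate $\cm v$ from below by $\max_i(\avg_{Q_i}v)\chi_{Q_i}$,
and take $h_i:=h\chi_{E_i}$, where $E_i\subset Q_i$ are disjoint sets on which the $i$th term is the maximum.
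In particular, $\|\cm v\|_{Y'}\le C_0\|v\|_{Y'}$, which is the assertion about the associate space.

Let $\Lambda:=2C_0$ and $0\le h\in Y$. Suppose that $f\ge0$ satisfies $\int fw\le\int hw$ whenever $\cm w\le\Lambda w$.
We must show that $\|f\|_Y\ls\|h\|_Y$. Let $\mathcal K$ be the set of integrable $H$ such that
$$0\le H\le\sum_{j=0}^J\Lambda^{-j}h_j\quad\text{for some chain}\quad h_J\prec\cdots\prec h_1\prec h_0=h .$$
This set is convex, and $\|H\|_Y\ls\|h\|_Y$ on it. Given a bounded $v\ge0$, define $w_0:=v$ and
$w_{J+1}:=v+\Lambda^{-1}\cm w_J$, as in the Rubio de Francia iteration (see \cite{cmp}).
Then $w_J$ increases to a bounded function $w\ge v$ with $\cm w\le\Lambda w$. By \eqref{supp} and induction,
the supremum of $\sum_{j=0}^J\Lambda^{-j}\int h_jv$ over all chains is $\int hw_J$. Hence
$$\sup_{H\in\mathcal K}\int Hv=\int hw\ge\int fv .$$
Let $f'$ be integrable with $0\le f'\le f$. Since $\mathcal K$ is stable under multiplication by characteristic functions,
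every real $v\in L^\infty$ satisfies
$$\int f'v\le\int fv_+\le\sup_{H\in\mathcal K}\int Hv_+=\sup_{H\in\mathcal K}\int Hv .$$
By the Hahn--Banach theorem, $f'$ is in the $L^1$ closure of $\mathcal K$. So it is an almost everywhere limit of
elements of $\mathcal K$. The Fatou property gives $\|f'\|_Y\ls\|h\|_Y$, and then $\|f\|_Y\ls\|h\|_Y$.

(iii)$\Rightarrow$(ii). For $\theta<\min\{s,r\}$, inequality \eqref{FS} holds on $L^s(w)$ uniformly for
$\cm w\le\Lambda w$, by \cite{aj}.

(ii)$\Rightarrow$(iv). Condition (D) follows from $\chi_{2Q}\ls\cm^{(\theta)}\chi_Q$. For (S), let the sets $E_k$ be bounded,
and take the families $\cs_k$ of Lemma \ref{geo}(iii). Apply \eqref{FS} to the functions $2^k\chi_{F_Q}$, $Q\in\cs_k$.
Since $\chi_Q\ls\cm^{(\theta)}\chi_{F_Q}$, we obtain $m^{1/r}\la E_k\ra_X\ls\la E_k^\eta\ra_X$, where $m$ is arbitrary.

(iv)$\Rightarrow$(i). The first inequality in \eqref{bal} is (S) for level sets, with $\ez=1/4$. For the second,
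it suffices to prove $\la E_k^\eta\ra_X\le C_{(\eta)}\la E_k\ra_X$ for finitely many bounded sets $E_k$.
Let $\ez$ be small, let $\eta_0$ be given by (S), and put $\delta:=3^{-n}\eta_0$. For a bounded set $E$, let $\cq(E)$
consist of the maximal dyadic cubes in which $E$ has density greater than $1-\delta$. Put
$$G(E):=U(\cq(E),1)\setminus E,\qquad \Psi(E):=U(\cq(E),3).$$
If a cube $P$ contains a point outside $\Psi(E)$, all cubes of $\cq(E)$ meeting $P$ lie in $3P$, so
$|G(E)\cap P|\le\eta_0|P|$. Thus $G(E)^{\eta_0}\subset\Psi(E)$. By (S) and (D), the finite number
$\alpha:=\la U(\cq(E_k),1)\ra_X$ satisfies $\alpha\ls\la E_k\ra_X+\ez\alpha$. Fixing $\ez$ small, we find that
\begin{equation}\label{Psi}
\la\Psi(E_k)\ra_X\ls\la E_k\ra_X .
\end{equation}
We finish with a Krylov--Safonov covering argument, ignoring null sets. If a dyadic cube $P$ is not contained in $\Psi(E)$,
the parents of the cubes of $\cq(E)$ that meet $P$ lie in $\Psi(E)\cap P$ and cover $E\cap P$.
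The density of $E$ in them is at most $1-\delta$, so $|E\cap P|\le(1-\delta)|\Psi(E)\cap P|$.
Consequently, $|E\cap P|>(1-\delta)^j|P|$ implies $P\subset\Psi^j(E)$, and then $3P\subset\Psi^{j+1}(E)$.
Any cube in which $E$ has density greater than $\eta$ lies in $3P$ for some dyadic $P$ in which the density exceeds $4^{-n}\eta$.
So $E^\eta\subset\Psi^{j+1}(E)$ if $(1-\delta)^j\le4^{-n}\eta$, and it remains to iterate \eqref{Psi}.

(i)$\Rightarrow$(v). We already know (D). Take $s\le1$ with $\cm$ bounded on $X^{1/s}$, and finitely many finite Carleson sums $u_k$.
Let $h:=\sum_k2^{ks}\chi_{\{u_k>0\}}$. By the Vitali lemma, the cubes of $u_k$ contained in a cube $P$ satisfy
$\sum c_i|Q_i|\le3^n|P\cap\{u_k>0\}|$. So the function $\cc$ associated with $\sum_k2^{ks}u_k$ is at most $3^n\cm h$.
Since $(\sum_k2^ku_k)^s\le h+\sum_k2^{ks}u_k$, Lemma \ref{abs} gives (C).

(v)$\Rightarrow$(iv). By (C) and Lemma \ref{geo}(iii), $m\la E_k\ra_X\ls\la E_k^\eta\ra_X$.

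Finally, let $Y=X^{1/s}$ be normed and $\cm$ bounded on $Y'$, with norm less than $\Lambda/2$. For $0\le v\in Y'$,
the weight $w:=\sum_{j\ge0}\Lambda^{-j}\cm^jv$ satisfies $v\le w$, $\cm w\le\Lambda w$ and $\|w\|_{Y'}\le2\|v\|_{Y'}$.
As $Y''=Y$ by the Lorentz--Luxemburg theorem, (iii) follows.
\end{proof}

\section{Hardy spaces associated with $X$}\label{s3}

For $N\in\nn$, let $\mathcal F_N$ be the set of $\varphi\in\cs(\rn)$ with
$\sum_{|\alpha|\le N}\sup_x(1+|x|)^{N+n}|\partial^\alpha\varphi(x)|\le1$. The \emph{grand maximal function} of
$f\in\cs'(\rn)$ is
$$M_Nf(x):=\sup\{|\varphi_t*f(y)|:\ \varphi\in\mathcal F_N,\ |x-y|<t\},$$
and $H_X^N(\rn):=\{f\in\cs'(\rn):M_Nf\in X\}$. Hardy spaces are customarily defined by taking $N$ sufficiently large.
The next definition only says that this makes sense.

\begin{definition}
We say that $H_X(\rn)$ is \emph{well defined} if there is $N_0$ such that $H_X^{N_0}(\rn)\ne\{0\}$ and, for each $N\ge N_0$,
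$\|M_Nf\|_X\sim\|M_{N_0}f\|_X$ on $\cs'(\rn)$. We then put $H_X(\rn):=H_X^{N_0}(\rn)$ and $\|f\|_{H_X}:=\|M_{N_0}f\|_X$.
\end{definition}

For example, this holds for $X=L^\infty(\rn)$, and for $X=L^p(w)$ with any doubling weight $w$; see \cite[Chapters IV and VI]{st}.

\subsection{Characterizations in terms of Littlewood--Paley functions}

Fix $\psi\in\cs(\rn)$ such that $\widehat\psi(\xi):=\int\psi(x)e^{-ix\cdot\xi}\,dx$ satisfies
$\chi_{\{2\le|\xi|\le4\}}\le\widehat\psi\le\chi_{\{1\le|\xi|\le8\}}$. Define
\begin{align*}
g(f)(x)&:=\Big[\int_0^\infty|\psi_t*f(x)|^2\,\frac{dt}t\Big]^{1/2},\\
S(f)(x)&:=\Big[\int_0^\infty\int_{|y-x|<t}|\psi_t*f(y)|^2\,\frac{dy\,dt}{t^{n+1}}\Big]^{1/2}.
\end{align*}
A distribution $f$ \emph{vanishes weakly at infinity} if $\varphi_t*f\to0$ in $\cs'(\rn)$ as $t\to\infty$, for every
$\varphi\in\cs(\rn)$.

\begin{theorem}\label{LP}
Let $X$ be any ball quasi-Banach function space, and let $A$ be either $S$ or $g$. The following are equivalent.
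\begin{enumerate}
\item[\rm(i)] $X$ is balanced; equivalently, \eqref{FS} holds for some $0<\theta<r<\infty$.
\item[\rm(ii)] For all sufficiently large $N$, the space $H_X^N(\rn)$ is nonzero and consists exactly of those $f\in\cs'(\rn)$
which vanish weakly at infinity and satisfy $A(f)\in X$, and $\|M_Nf\|_X\sim\|A(f)\|_X$ on it.
\item[\rm(iii)] $H_X(\rn)$ is well defined and $\|A(f)\|_X\ls\|f\|_{H_X}$ for $f\in L_c^\infty$.
\item[\rm(iv)] $H_X(\rn)$ is well defined and $\|f\|_X\ls\|A(f)\|_X$ for $f\in L_c^\infty$.
\end{enumerate}
\end{theorem}

Since $|f|\ls M_Nf$ almost everywhere, the inequality in (iv) is implied by $\|f\|_{H_X}\ls\|A(f)\|_X$.

\subsection{Characterizations in terms of singular integrals}

A \emph{smooth Calder\'on--Zygmund operator} is a linear operator bounded on $L^2(\rn)$ whose kernel satisfies
$|\partial_x^\alpha\partial_y^\beta K(x,y)|\le C_{(\alpha,\beta)}|x-y|^{-n-|\alpha|-|\beta|}$ for all $\alpha,\beta$.
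Examples are the \emph{Mihlin multipliers}, whose symbols satisfy $|\partial^\alpha\sigma(\xi)|\le C_{(\alpha)}|\xi|^{-|\alpha|}$
for all $\alpha$. Boundedness of an operator means below that the corresponding inequality holds for all $f\in L^2(\rn)$.
The necessity proofs use it only on $L_c^\infty$.

\begin{theorem}\label{CZ}
For any ball quasi-Banach function space $X$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ is balanced.
\item[\rm(ii)] $H_X(\rn)$ is well defined, all Mihlin multipliers are bounded on it, and all smooth Calder\'on--Zygmund
operators are bounded from it to $X$.
\item[\rm(iii)] $H_X(\rn)$ is well defined and $R_1,\dots,R_n$ are bounded from it to $X$.
\end{enumerate}
If $X$ is convex, these are also equivalent to each of the following.
\begin{enumerate}
\item[\rm(iv)] $H_X(\rn)$ is well defined and some multiplier with a non-constant symbol
$\sigma\in C^\infty(\rn\setminus\{0\})$, homogeneous of degree $0$, is bounded from it to $X$.
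\item[\rm(v)] For some $s>0$, $X^{1/s}$ is normed and $\cm$ is bounded on both $X^{1/s}$ and $(X^{1/s})'$.
\end{enumerate}
\end{theorem}

In the next theorem, the target is arbitrary and $X$ need not be balanced.

\begin{theorem}\label{two}
Let $X$ and $Y$ be ball quasi-Banach function spaces, with $H_X(\rn)$ well defined. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $R_1,\dots,R_n$ are bounded from $H_X(\rn)$ to $Y$.
\item[\rm(ii)] All smooth Calder\'on--Zygmund operators are bounded from $H_X(\rn)$ to $Y$.
\item[\rm(iii)] For all sufficiently large $N$, all Mihlin multipliers are bounded from $H_X(\rn)$ to $H_Y^N(\rn)$.
\item[\rm(iv)] For all Carleson sums $u_k$,
\begin{equation}\label{CXY}
\Big\|\sum_{k\in\zz}2^ku_k\Big\|_Y\ls\Big\|\sup_{k\in\zz}2^k\chi_{\{u_k>0\}}\Big\|_X .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Further remarks}

Theorems \ref{LP} and \ref{CZ} contain no hypothesis on $X$ other than the convexity in the last part of Theorem \ref{CZ}.
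Condition (v) there presupposes convexity. We do not know whether convexity can be removed for (iv).
We have not tried to minimize $N$ or the smoothness of the kernels.

\section{Proofs of the results in Section \ref{s3}}\label{s4}

We begin with an estimate for sums of atoms.

\begin{lemma}\label{atoms}
Let $\cq$ be a finite family of cubes. For $Q\in\cq$, let $h_Q$ be supported in $Q$ and have vanishing moments up to order $N-1$.
If $\sum_Q|h_Q|\le1$, then $M_N(\sum_Qh_Q)\ls\omega_\cq^{N-1}$.
\end{lemma}

\begin{proof}
Let $\varphi\in\mathcal F_N$ and $|x-y|<t$. Using the Taylor formula if $\ell_Q\le t$, and only the decay of $\varphi$ otherwise, we get
$$|\varphi_t*h_Q(y)|\ls\int\min\Big\{1,\frac{\ell_Q}t\Big\}^N\frac{|h_Q(z)|}{t^n(1+|x-z|/t)^{N+n}}\,dz .$$
For $z\in Q$, we have $\min\{1,\ell_Q/t\}(1+|x-z|/t)^{-1}\ls\omega_Q(x)$. So the right side is at most a constant times
$\omega_Q(x)^{N-1}\int|h_Q(z)|t^{-n}(1+|x-z|/t)^{-n-1}\,dz$. Now sum over $Q$.
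\end{proof}

\begin{lemma}\label{D}
If $H_X(\rn)$ is well defined, then {\rm(D)} holds.
\end{lemma}

\begin{proof}
Let $a:=N_0+n$ and $N:=4a$. Translating test functions shows that, for $\zeta\in C_c^\infty(\rn)$,
\begin{equation}\label{tail}
|Q|^{-1}|\la f,\zeta_Q\ra|\,\omega_Q^a\le C_{(\zeta)}M_{N_0}f .
\end{equation}
Since $H_X(\rn)\ne\{0\}$, it follows that $(1+|\cdot|)^{-a}\in X$. Take finitely many finite families $\cq_k$, and put
$F_b:=\max_k2^k\omega_{\cq_k}^b$. Then $\|F_a\|_X<\infty$. We claim that
\begin{equation}\label{claim}
\|F_a\|_X\ls\|F_{2a}\|_X .
\end{equation}
An elementary computation gives
\begin{equation}\label{PQ}
\omega_P\ge\tfrac12\min\{1,\ell_P/\ell_Q\}\,\omega_Q\quad\text{if }P\cap Q\ne\emptyset .
\end{equation}
So, by the Vitali lemma, we may assume in \eqref{claim} that each $\cq_k$ is disjoint. Fix a real nonzero $\zeta\in C_c^\infty(Q_0)$
with vanishing moments up to order $N-1$. For an integer $L$ to be chosen and $r\in\{1,\dots,L\}$, let
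$$f_r:=\sum_{k\equiv r\ ({\rm mod}\ L)}2^k\sum_{Q\in\cq_k}\zeta_Q .$$
Since $\omega_{\cq_k}^{2a}\le\min\{1,2^{-k}F_{2a}\}$, Lemma \ref{atoms} gives
$M_Nf_r\ls\sum_k2^k\omega_{\cq_k}^{4a-1}\ls F_{2a}$.

Fix $x$, and choose $k$ and $Q\in\cq_k$ with $F_a(x)=2^k\omega_Q(x)^a$. If $P\in\cq_l$ meets $Q$, then \eqref{PQ} and this choice imply that
$\rho:=\min\{1,\ell_P/\ell_Q\}$ satisfies $\rho^a\ls\min\{1,2^{k-l}\}$. The vanishing moments give
$|\int\zeta_P\zeta_Q|\ls\rho^N|P\cap3Q|$. Thus, for $r\equiv k$, the level $l\ne k$ contributes
$O(2^k2^{-|k-l|}|Q|)$ to $\int f_r\zeta_Q$, while the level $k$ contributes exactly $2^k|Q|\|\zeta\|_2^2$.
For a large fixed $L$, \eqref{tail} now gives $F_a(x)\ls M_{N_0}f_r(x)$. Hence
$$\|F_a\|_X\ls\sum_r\|M_{N_0}f_r\|_X\ls\sum_r\|M_Nf_r\|_X\ls\|F_{2a}\|_X,$$
which is \eqref{claim}.

Finally, $F_{2a}\le\sup_k2^k\chi_{U(\cq_k,R)}+(2/R)^aF_a$. For a large fixed $R$, \eqref{claim} therefore yields
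$\la U(\cq_k,2R)\ra_X\ls\|F_a\|_X\ls\la U(\cq_k,R)\ra_X$. Replacing each $Q$ by $R^{-1}Q$ gives (D).
\end{proof}

When $H_X(\rn)$ is well defined, we fix from now on an integer $b>n+\gamma$, with $\gamma$ as in \eqref{dil}, such that $N:=2b+1\ge N_0$.
A function is \emph{cancellative} if its moments vanish up to order $N-1$. By Lemma \ref{atoms} and \eqref{dil},
if the functions $h_{k,Q}$ are cancellative and supported in $Q$, and $\sum_{Q\in\cq_k}|h_{k,Q}|\ls1$ for each $k$, then
\begin{equation}\label{syn}
\Big\|\sum_k2^k\sum_{Q\in\cq_k}h_{k,Q}\Big\|_{H_X}\ls\la U(\cq_k,1)\ra_X .
\end{equation}
Any integrable $h$ supported in $2Q$ can be made cancellative by subtracting $\phi_Q$ times a polynomial of degree at most $N-1$.
We call this term the \emph{correction} of $h$. When $Q=Q_0$, each of its derivatives is bounded by a constant times
the largest moment of $h$ of order at most $N-1$.

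\begin{proposition}\label{upper}
If Theorem \ref{LP}{\rm(iii)} holds, or if $X$ is convex and Theorem \ref{CZ}{\rm(iv)} holds, then {\rm(S)} holds.
\end{proposition}

\begin{proof}
Let $m$ be a large integer; all implicit constants below are independent of $m$. Put
$$\Lambda:=m^2,\qquad \delta:=\Lambda^{-2n},\qquad \eta_i:=\tfrac12(9^{-n}\delta)^i,\qquad \eta:=\eta_m .$$

\emph{Step 1: the test functions.} Let $E$ be a bounded measurable set and $K\subset E^{1/2}$ a compact set.
The bounded open sets $U_i:=E^{\eta_i}$, $0\le i\le m$, increase, and $U_{i-1}^\delta\subset U_i$ by Lemma \ref{geo}(i).
For $1\le i\le m$, let $\mathcal G_i$ be the finite family of those maximal dyadic cubes $Q$ with $5Q\subset U_i$ which meet $K$.
These Whitney cubes cover $K$. Since $12Q$ contains a point outside $U_i$,
\begin{equation}\label{dens}
|U_{i-1}\cap2Q|\ls\delta|Q|\quad\text{for }Q\in\mathcal G_i .
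\end{equation}
For $x\in K$, let $Q_i(x)$ be the cube of $\mathcal G_i$ containing $x$. By \eqref{dens}, these cubes increase strictly with $i$.
Whitney cubes whose doubles meet have comparable sizes. So each $\mathcal G_i$ can be colored with a number of colors depending only on $n$,
in such a way that cubes of the same color have disjoint doubles.

For a unit vector $\theta$ and $Q\in\mathcal G_i$, let $\xi:=\Lambda\theta/\ell_Q$ and
$$h_{Q,\theta}(x):=\phi_Q(x)e^{i\xi\cdot x}\chi_{\rn\setminus U_{i-1}}(x)-p_{Q,\theta}(x),$$
where $p_{Q,\theta}$ is the correction of the first term, and $i$ in the exponent is the imaginary unit.
By integration by parts and \eqref{dens}, $p_{Q,\theta}$ and its derivatives are $O(1/\Lambda)$ after rescaling $Q$ to $Q_0$.
The first term vanishes outside $2Q\cap(U_i\setminus U_{i-1})$. So, for the cubes of one color in all $m$ generations,
the first terms live on disjoint sets, and
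\begin{equation}\label{bdd}
\sum_Q|h_{Q,\theta}|\le1+Cm/\Lambda\le2 .
\end{equation}

Apply this construction to finitely many bounded sets $E_k$ and compact sets $K_k\subset E_k^{1/2}$.
Let $\cq_k$ consist of all the doubled cubes $2Q$ obtained at the level $k$. Then $U(\cq_k,1)\subset E_k^\eta$, and
$F:=\sum_k2^k\omega_{\cq_k}^b$ satisfies $\|F\|_X\ls\la E_k^\eta\ra_X$. We shall prove that
\begin{equation}\label{goal}
\sqrt m\,\la K_k\ra_X\ls(\log m)^{1/\nu}\la E_k^\eta\ra_X .
\end{equation}
Since $E_k\subset E_k^{1/2}$ up to a null set, (S) then follows from the Fatou property.

\emph{Step 2: square functions.} Fix $\theta$. Let $h_k^c$ be the sum of the functions $h_{Q,\theta}$ of level $k$ and color $c$.
Let $x\in K_k$, and suppose that $Q=Q_i(x)$ has color $c$. Then $h_k^c(z)=e^{i\xi\cdot z}+O(1/m)$ on $\frac32Q\setminus U_{i-1}$.
Let $2\le t|\xi|\le4$ and $|y-x|<t$. The set $U_{i-1}\cap\frac32Q$ contributes $O(\Lambda^n\delta)$ to
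$\psi_t*(h_k^c-e^{i\xi\cdot})(y)$, by \eqref{dens}. The complement of $\frac32Q$ contributes $O(1/\Lambda)$.
Since $\widehat\psi(t\xi)=1$, we obtain
\begin{equation}\label{one}
|\psi_t*h_k^c(y)|\ge1-C/m .
\end{equation}
Let $L:=\lceil2\log_2m\rceil$ and $f_{r,c}:=\sum_{l\equiv r\ ({\rm mod}\ L)}2^lh_l^c$ for $1\le r\le L$.
By \eqref{syn} and \eqref{bdd}, $\|f_{r,c}\|_{H_X}\ls\la E_k^\eta\ra_X$.

Suppose that $F(x)\le\sqrt m\,2^k$. Lemma \ref{atoms} gives
$$|\psi_t*h_l^c(y)|\ls\omega_{\cq_l}(x)^{2b}\le\min\{1,m4^{k-l}\}.$$
Hence, for $r\equiv k$, the levels $l\ne k$ contribute $O(m2^{k-L})=O(2^k/m)$ to $\psi_t*f_{r,c}(y)$.
By \eqref{one}, $|\psi_t*f_{r,c}(y)|\ge2^{k-1}$ for all the above $(y,t)$. The intervals of $t$ belonging to different $i$ do not overlap,
and one color occurs for a fixed proportion of the cubes $Q_i(x)$. For that color, $A(f_{r,c})(x)\gtrsim\sqrt m\,2^k$. In every case, therefore,
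$$\sqrt m\,\sup_k2^k\chi_{K_k}\ls F+\sum_{r,c}A(f_{r,c}).$$
Theorem \ref{LP}(iii) and \eqref{AR} now give \eqref{goal}.

\emph{Step 3: one singular integral.} Let $T$ have the symbol $\sigma$, and choose unit vectors with $\sigma(\theta_1)\ne\sigma(\theta_2)$.
Let $Q\in\mathcal G_i$, rescaled so that $\ell_Q=1$, and put $v:=\phi_Q\chi_{U_{i-1}}$.
Since $|\sigma(\xi+\xi')-\sigma(\xi)|\ls|\xi'|/\Lambda$, we have
$$T(e^{i\xi\cdot}\phi_Q)(x)=e^{i\xi\cdot x}\sigma(\theta)\phi_Q(x)+O(1/\Lambda).$$
The size of the kernel and \eqref{dens} give
$$|T(e^{i\xi\cdot}v)(x)-e^{i\xi\cdot x}Tv(x)|\ls\Lambda\int\frac{v(y)}{|x-y|^{n-1}}\,dy\ls\Lambda\delta^{1/n}=\frac1\Lambda .$$
Also, $Tp_{Q,\theta}=O(1/\Lambda)$. Thus, almost everywhere on $Q$,
$$e^{-i\xi\cdot x}Th_{Q,\theta}(x)=\sigma(\theta)-Tv(x)+O(1/\Lambda).$$
We have no control of $Tv$, but it does not depend on $\theta$. Hence $|Th_{Q,\theta_1}|+|Th_{Q,\theta_2}|\gtrsim1$ almost everywhere on $Q$.

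For a fixed color and a fixed $\theta$, let $f_\varepsilon:=\sum_k2^k\sum_Q\varepsilon_{k,Q}h_{Q,\theta}$, with independent random signs.
By \eqref{syn} and \eqref{bdd}, $\|f_\varepsilon\|_{H_X}\ls\la E_k^\eta\ra_X$ for every choice of signs.
If $X^{1/s}$ is normed, the Khintchine inequality gives
$$\Big\|\Big(\sum_{k,Q}4^k|Th_{Q,\theta}|^2\Big)^{1/2}\Big\|_X\ls\big\|(\mathbb E|Tf_\varepsilon|^s)^{1/s}\big\|_X
\le\max_\varepsilon\|Tf_\varepsilon\|_X\ls\la E_k^\eta\ra_X .$$
Summing over the colors and over $\theta\in\{\theta_1,\theta_2\}$, we obtain \eqref{goal}.
\end{proof}

The other two kinds of test functions are constructed one cube at a time.

\begin{lemma}\label{local}
Let $u$ be a finite Carleson sum whose cubes lie in a cube $P$.
\begin{enumerate}
\item[\rm(i)] There are real cancellative functions $a_1,\dots,a_n$ with $|a_j|\ls\chi_{4P}$ such that
$u\le\sum_jR_ja_j+C\omega_P^b$ almost everywhere.
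\item[\rm(ii)] There are $v,h\in L_c^\infty$ with $v\ge u$ and $|h-v|\ls\chi_{4P}$ such that, for every $\ez\in(0,1)$,
$g(h)+S(h)\le\ez v+C\ez^{-1}\omega_P^b$.
\end{enumerate}
The constants do not depend on $u$, $P$ or $\ez$.
\end{lemma}

\begin{proof}
We may assume that $P=Q_0$. If $u=\sum_ic_i\chi_{Q_i}$, let $v_0:=\sum_ic_i\phi_{Q_i}$. This smooth function is supported in $2P$.
It satisfies $v_0\ge u$, $\int v_0\ls1$ and, by Lemma \ref{osc}, $\|v_0\|_{\BMO}\ls1$. Let $\Phi:=\phi_{2P}$, so that $\Phi v_0=v_0$.

(i) By the Fefferman--Stein decomposition \cite[Theorem 3]{fs}, $v_0=f_0+\sum_jR_jf_j$ modulo constants, with real $f_j$ and
$\|f_j\|_\infty\ls1$. Let $f_j':=f_j\chi_{8P}$. On $4P$, the Riesz transform of $f_j-f_j'$ is a constant plus $O(1)$.
So $v_0=\sum_jR_jf_j'+c+O(1)$ on $4P$, and averaging over $4P$ shows that $c=O(1)$. Moreover,
$$|\Phi R_jf_j'-R_j(\Phi f_j')|(x)\ls\int_{8P}|x-y|^{1-n}\,dy\ls1 .$$
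Multiplying by $\Phi$, we therefore get $v_0=\sum_jR_j(\Phi f_j')+O(1)$ on $\rn$. Let $a_j$ be $\Phi f_j'$ minus its correction.
Then $v_0-\sum_jR_ja_j$ is $O(1)$ everywhere. Outside $8P$, it is $O(\omega_P^{N+n})$ by the vanishing moments. This proves (i).

(ii) Let $\mu$ be the Dirac mass at $0$ plus Lebesgue measure on the unit ball. For real functions $w,w'$, define
$$B(w,w')(x):={\rm Re}\int_0^1\int\psi_t*w(x+tz)\,\overline{\psi_t*w'(x+tz)}\,d\mu(z)\,\frac{dt}t .$$
So $B(w,w)$ is the part of $g(w)^2+S(w)^2$ with $t<1$. Choose $\rho\in(0,1]$ with $\rho\|\nabla v_0\|_\infty\le1$,
and give the real bounded Lipschitz functions the complete norm
$$\|w\|_*:=\|w\|_{\BMO}+\sup_{\ell_Q=1}\avg_Q|w|+\rho\|\nabla w\|_\infty .$$
Then $\|v_0\|_*\le C_1$. We claim that $\|B(w,w')\|_*\le C_2\|w\|_*\|w'\|_*$, where $C_1$ and $C_2$ do not depend on $\rho$.

Indeed, if $\|w\|_*,\|w'\|_*\le1$, then $|\psi_t*w|\ls\min\{1,t/\rho\}$ and $|\nabla\psi_t*w|\ls\min\{1/t,1/\rho\}$, and likewise for $w'$.
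Integrating the product of these bounds gives $|\nabla B(w,w')|\ls1/\rho$. Now let $Q$ be a cube with $\ell_Q\le1$.
The part of $B(w,w')$ with $t\le\ell_Q$ is $O(1)$ in mean on $Q$, because $|\psi_t*w(y)|^2\,dy\,dt/t$ and the
corresponding measure for $w'$ are Carleson measures \cite[Chapter IV, Section 4.3]{stein}. The part with $t>\ell_Q$ has gradient $O(1/\ell_Q)$.
This controls the oscillation on $Q$ and, when $\ell_Q=1$, the mean of $|B(w,w')|$. Larger cubes are handled by covering them with unit cubes.
The claim follows.

With $\kappa:=(8C_1C_2)^{-1}$, the map $w\mapsto v_0+\kappa B(w,w)$ is a contraction of the ball $\{\|w\|_*\le2C_1\}$ into itself.
Its fixed point satisfies
$$w\ge v_0\ge0\quad\text{and}\quad B(w,w)\le w/\kappa .$$
Let $v:=\Phi w$, and let $h$ be $v$ minus its correction. Then $v\ge u$, $\|v\|_1\ls1$ and $|h-v|\ls\chi_{4P}$.
The means of $|w|$ over cubes of side $t\le1$ are $O(\log(e/t))$. Hence, for $|y-x|\le t\le1$,
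$$|\psi_t*h(y)-\Phi(x)\,\psi_t*w(y)|\ls t\log(e/t).$$
For $t>1$, we have $|\psi_t*h|\ls t^{-n}$. Consequently,
$$g(h)+S(h)\ls\Phi\sqrt w+1\le\sqrt v+1,$$
which gives the assertion on $8P$. Outside $8P$, the vanishing moments and $\|h\|_1\ls1$ give $g(h)+S(h)\ls\omega_P^{N+n}$.
\end{proof}

When these functions are added, the tails $\omega_P^b$ form a Marcinkiewicz-type sum, which is unbounded even for disjoint cubes.
The next proof deals with this.

\begin{proposition}\label{boot}
Let $H_X(\rn)$ be well defined. If Theorem \ref{two}{\rm(i)} holds, or if $Y=X$ and Theorem \ref{LP}{\rm(iv)} holds, then \eqref{CXY} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: an a priori bound.} We first show that
\begin{equation}\label{emb}
\la\Omega_k\ra_Y\ls\la\Omega_k\ra_X
\end{equation}
for finitely many finite unions $\Omega_k$ of cubes. Only the first case needs a proof. By the Fatou property, it suffices to prove
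$\|G\|_Y\ls\|G\|_X$ when $G=\sum_P2^{k(P)}\chi_P$ is a finite sum over disjoint cubes. Let
$$f_\lambda:=\sum_P2^{k(P)}(e^{i\lambda x_1}-q_{P,\lambda})\chi_P,$$
where the polynomials $q_{P,\lambda}$, of degree at most $N-1$, make each term cancellative. They tend to $0$ uniformly on $P$ as $\lambda\to\infty$.
So \eqref{syn} gives $\|f_\lambda\|_{H_X}\ls\|G\|_X$ for large $\lambda$. By the Plancherel theorem,
$|R_1f_\lambda|\to G$ in $L^2(\rn)$, and hence almost everywhere along a sequence. The Fatou property gives \eqref{emb}.

Let $\Gamma_J$ be the best constant in \eqref{CXY} for sequences $\{u_k\}$ involving at most $J$ cubes in all.
The coefficients of a Carleson sum are at most $1$, so $\Gamma_J\ls J$ by \eqref{emb}. We show that $\Gamma_J$ is bounded in $J$.
Fix such a sequence, and let $R\ge12$ be a large number. Dependence on $R$ will be displayed.

\emph{Step 2: localization.} Write $u_k=\sum_ic_i\chi_{Q_i}$. Let $\Omega_k$ be the union of the open cubes $2Q_i$, and let $d$ be the
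distance to $\rn\setminus\Omega_k$ in the maximum norm. By (D),
$$\alpha:=\la\Omega_k\ra_X\ls\la\{u_k>0\}\ra_X .$$
We have $d(c_{Q_i})\ge\ell_{Q_i}$. Call $Q_i$ \emph{large} if $\ell_{Q_i}>d(c_{Q_i})/R$. A large cube containing $x$ has side length between
$2d(x)/(3R)$ and $2d(x)$. By the Carleson condition, the large cubes contribute at most $(6R)^n\chi_{\Omega_k}$ to $u_k$.

Each remaining $Q_i$ lies in the concentric cube of side $d(c_{Q_i})/R$. Apply the Vitali lemma to these concentric cubes.
We obtain a disjoint family $\cp_k$, with $\ell_P=d(c_P)/R$ for $P\in\cp_k$, such that
\begin{equation}\label{split}
u_k\le(6R)^n\chi_{\Omega_k}+\sum_{P\in\cp_k}u_{k,P},
\end{equation}
where $u_{k,P}$ is a Carleson sum with cubes in $3P$. The families $\cp_k$ contain at most $J$ cubes in all.
If $1\le\lambda\le R$, then $d\sim R\ell_P$ on $\lambda P$. By disjointness, it follows that
\begin{equation}\label{over}
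\sum_{P\in\cp_k}\chi_{\lambda P}\ls\lambda^n\chi_{\Omega_k}\quad\text{for }1\le\lambda\le R .
\end{equation}

\emph{Step 3: the tails.} Let
$$W:=\sum_k2^k\sum_{P\in\cp_k}\omega_P^b\ls\sum_{l\ge0}2^{-lb}\sum_k2^k\sum_{P\in\cp_k}\chi_{2^lP}.$$
For $2^l\le R$, use \eqref{over} and \eqref{emb}. For $2^l>R$, note that $2^{-ln}\sum_{P\in\cp_k}\chi_{2^lP}$ is a Carleson sum,
since $\cp_k$ is disjoint. So the definition of $\Gamma_J$ and \eqref{dil} give
$$\Big\|\sum_k2^k\sum_{P\in\cp_k}\chi_{2^lP}\Big\|_Y\ls2^{l(n+\gamma)}\Gamma_J\,\alpha .$$
Summing by \eqref{AR} for $Y$, we obtain
\begin{equation}\label{W}
\|W\|_Y\ls(1+R^{n+\gamma-b}\Gamma_J)\,\alpha .
\end{equation}

\emph{Step 4: testing.} Let $V_0:=\sum_k2^k\sum_{P\in\cp_k}u_{k,P}$. We claim that
\begin{equation}\label{V}
\|V_0\|_Y\ls\alpha+\|W\|_Y .
\end{equation}
In the first case, apply Lemma \ref{local}(i) to $u_{k,P}$ and $3P$, and put $f_j:=\sum_k2^k\sum_Pa_{j,k,P}$.
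By \eqref{over} with $\lambda=12$ and \eqref{syn}, $\|f_j\|_{H_X}\ls\alpha$. Since $V_0\le\sum_jR_jf_j+CW$, the claim follows.

In the second case, use Lemma \ref{local}(ii), and put $V:=\sum_k2^k\sum_Pv_{k,P}$ and $f:=\sum_k2^k\sum_Ph_{k,P}$.
Then $V_0\le V\le|f|+CW$ and $A(f)\le\ez V+C\ez^{-1}W$. By Theorem \ref{LP}(iv),
$$\|V\|_X\ls\ez\|V\|_X+\ez^{-1}\|W\|_X .$$
Since $V\in L_c^\infty\subset X$, a small $\ez$ gives \eqref{V}.

Combining \eqref{split}, \eqref{emb}, \eqref{W} and \eqref{V}, we find that
$\Gamma_J\le CR^n+CR^{n+\gamma-b}\Gamma_J$, with $C$ independent of $R$ and $J$.
As $b>n+\gamma$ and $\Gamma_J<\infty$, a large $R$ bounds $\Gamma_J$ uniformly. The Fatou property then gives \eqref{CXY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Each of (ii) and (iii) implies (i), and (i) implies (iv) by Proposition \ref{boot}.

Assume (iv), and let $f\in L^2(\rn)$ and $O_k:=\{M_{N_0}f>2^k\}$. We use the classical atomic decomposition; see
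\cite[Chapter III, Section 2]{stein} and \cite[Proposition 4.3]{shyy}. Carried out with sufficiently fine Whitney cubes, it gives
$$f=\sum_k2^k\sum_{Q\in\cq_k}a_{k,Q}\ \text{ in }L^2(\rn),\qquad |a_{k,Q}|\ls\chi_Q,\qquad \sum_{Q\in\cq_k}\chi_{2Q}\ls\chi_{O_k},$$
where the moments of $a_{k,Q}$ vanish up to order $b$.

Let $\mathcal Ta:=|Ta|$ in case (ii). In case (iii), let $\mathcal Ta:=M_{N'}(Ta)$, with $N'\ge n+b+3$.
In both cases, $\mathcal Ta_{k,Q}\ls\omega_Q^b$ outside $2Q$, by the Taylor formula for the kernel.
For (iii), we use here that the symbols $\sigma(\xi)\widehat\varphi(t\xi)e^{iz\cdot\xi}$, with $\varphi\in\mathcal F_{N'}$ and $|z|<t$,
satisfy the Mihlin estimates up to order $n+b+2$ uniformly. So their kernels satisfy the standard derivative estimates up to order $b+1$ uniformly.

Moreover, $\|\mathcal Ta\|_p\ls p\|a\|_p$ for $p\in[2,\infty)$. Hence $\avg_{2Q}e^{c\mathcal Ta_{k,Q}}\le4$ for a fixed $c>0$.
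By Lemma \ref{geo}(iv), there are sparse families $\cs_{k,Q}$ of subcubes of $2Q$ such that, almost everywhere,
$$\mathcal Tf\ls\sum_k2^k\sum_{Q\in\cq_k}\sum_{P\in\cs_{k,Q}}\chi_P+\sum_{l\ge0}2^{-lb}\sum_k2^k\sum_{Q\in\cq_k}\chi_{2^lQ}.$$
By the bounded overlap of the cubes $2Q$, both $\sum_Q\sum_{P\in\cs_{k,Q}}\chi_P$ and $2^{-ln}\sum_Q\chi_{2^lQ}$ are bounded multiples of Carleson sums.
Therefore \eqref{CXY}, \eqref{dil} and $b>n+\gamma$ give $\|\mathcal Tf\|_Y\ls\la O_k\ra_X\le\|f\|_{H_X}$. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{LP}]
Assume (i), and take $s$ and $\Lambda$ from Theorem \ref{lat}(iii). We use the classical weighted theory \cite{bui,st}
(see also \cite{shyy,cwyz}) in the following form. There is $N_0$, depending only on $n$ and $s$, such that, for $N\ge N_0$ and $\cm w\le\Lambda w$,
$$\|M_Nf\|_{L^s(w)}\sim\|M_{N_0}f\|_{L^s(w)}\quad\text{for all }f\in\cs'(\rn).$$
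These quantities are also comparable to $\|S(f)\|_{L^s(w)}$ and $\|g(f)\|_{L^s(w)}$ if $f$ vanishes weakly at infinity.
The constants depend on $w$ only through $\Lambda$. By Theorem \ref{lat}(iii), the same equivalences hold in $X$.

By (D), Lemma \ref{atoms} and \eqref{dil}, $H_X^N(\rn)$ is nonzero for large $N$. Since $m_\eta\chi_Q\le\chi_{RQ}$ with $R:=1+2\eta^{-1/n}$, \eqref{bal} gives
\begin{equation}\label{rev}
2\|\chi_Q\|_X\le\|\chi_{RQ}\|_X\quad\text{for every cube }Q .
\end{equation}
In particular, $\|\chi_{B(0,t)}\|_X\to\infty$ as $t\to\infty$. If $f\in H_X^N(\rn)$, $\varphi,\varphi'\in\cs(\rn)$ and $t\ge1$, then
$$|\la\varphi_t*f,\varphi'\ra|\le C_{(\varphi,\varphi')}\inf_{B(0,t)}M_Nf\le C_{(\varphi,\varphi')}\frac{\|M_Nf\|_X}{\|\chi_{B(0,t)}\|_X}.$$
So $f$ vanishes weakly at infinity, and (ii) follows.

Condition (ii) implies that $H_X(\rn)$ is well defined, and hence it implies (iii) and (iv).
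Under either of these, Lemma \ref{D} gives (D). Then (iii) gives (S) by Proposition \ref{upper}, and (iv) gives (C) by Proposition \ref{boot}.
In both cases, $X$ is balanced by Theorem \ref{lat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CZ}]
If $X$ is balanced, then $H_X(\rn)$ is well defined by Theorem \ref{LP}, and (C) holds by Theorem \ref{lat}.
So Theorem \ref{two} with $Y=X$ gives (ii), which contains (iii) and (iv). Conversely, (iii) gives (D) and (C) by Lemma \ref{D} and Theorem \ref{two}.
For convex $X$, (iv) gives (D) and (S) by Lemma \ref{D} and Proposition \ref{upper}.
Theorem \ref{lat} now yields (i), as well as the equivalence of (i) and (v) for convex $X$.
\end{proof}

\section{Applications}\label{s5}

\subsection{Orlicz-slice, variable and weighted Hardy spaces}

Let $\Phi$ be a continuous, strictly increasing Orlicz function of positive lower type, and let $t\in(0,\infty)$ and $q\in(0,\infty]$.
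The Orlicz-slice space $(E_\Phi^q)_t(\rn)$ of \cite{zyyw} has the quasi-norm
$$\left\|\frac{\|f\chi_{B(\cdot,t)}\|_{L^\Phi(\rn)}}{\|\chi_{B(\cdot,t)}\|_{L^\Phi(\rn)}}\right\|_{L^q(\rn)}.$$
In \cite{zyyw}, $q$ is finite and $\Phi$ has finite upper type. Part (i) below shows that, for a fixed $t$,
these restrictions are necessary up to a change of $\Phi$ near $0$.

\begin{corollary}
The equivalent statements of Theorems \ref{LP} and \ref{CZ} hold
\begin{enumerate}
\item[\rm(i)] for $X=(E_\Phi^q)_t(\rn)$ if and only if $q<\infty$ and $\limsup_{\tau\to\infty}\Phi(2\tau)/\Phi(\tau)<\infty$;
\item[\rm(ii)] for $X=L^{p(\cdot)}(\rn)$, with $p:\rn\to(0,\infty]$ and $p_->0$, if and only if $p_+<\infty$ and $\cm$ is bounded on
$L^{p(\cdot)/s}(\rn)$ for some $s\in(0,p_-)$;
\item[\rm(iii)] for $X=L^p(w)$, with $p\in(0,\infty)$ and $w$ positive and locally integrable, if and only if $w\in A_\infty$.
\end{enumerate}
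\end{corollary}

\begin{proof}
(i) If $q=\infty$, then \eqref{rev} fails for large cubes. For small cubes, $\|\chi_Q\|_X\sim1/\Phi^{-1}(1/|Q|)$.
So iterating \eqref{rev} gives $C$ with $\Phi^{-1}(Cu)\ge2\Phi^{-1}(u)$ for large $u$, which is the stated condition on $\Phi$.
Conversely, replacing $\Phi(\tau)$ by $\Phi(1)\tau$ on $[0,1]$ gives an equivalent quasi-norm and a function of finite upper type.
Then \eqref{FS} holds by \cite[Lemma 4.3]{zyyw}.

(ii) If $X$ is balanced, Theorem \ref{lat} shows that $\cm$ is bounded on $L^{p(\cdot)/s}(\rn)$ and on $L^{(p(\cdot)/s)'}(\rn)$ for small $s$.
Boundedness of $\cm$ forces the exponent to have essential infimum greater than $1$ \cite[Theorem 4.7.1]{dhhr}, so $p_+<\infty$.
Conversely, for exponents bounded away from $1$ and $\infty$, boundedness of $\cm$ passes to the conjugate exponent \cite[Theorem 5.7.2]{dhhr}.
So Theorem \ref{lat} applies.

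(iii) By \eqref{bal}, $w(Q)\ls w(E)$ whenever $E\subset Q$ and $|E|\ge|Q|/2$, which characterizes $A_\infty$.
Conversely, $w\in A_\infty$ gives \eqref{FS} for small $\theta$ by \cite{aj}.
\end{proof}

Thus the class of exponents used by Cruz-Uribe and Wang \cite{cw} is the largest possible for this theory.

\subsection{The Littlewood--Paley inequality on ball Banach function spaces}

\begin{corollary}
Let $X$ be a normed ball quasi-Banach function space, and let $A$ be either $S$ or $g$. Then $\|A(f)\|_X\ls\|f\|_X$ on $L_c^\infty$ if and only if
$\cm$ is bounded on $X$ and on $X'$. In this case, $\|A(f)\|_X\sim\|f\|_X$ on $L_c^\infty$.
\end{corollary}

\begin{proof}
If $\cm$ is bounded on $X$ and $X'$, then $X$ is balanced and $\|M_Nf\|_X\sim\|f\|_X$. So Theorem \ref{LP} applies.

Conversely, the Khintchine--Kahane inequality and the boundedness of $A$ give
$$\Big\|\Big[\sum_jA(f_j)^2\Big]^{1/2}\Big\|_X\ls\Big\|\sum_j|f_j|\Big\|_X .$$
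Since $\psi(0)>0$, we have $A(\chi_F)\gtrsim1$ on $6Q$ whenever $F\subset Q$ and $|F|\ge|Q|/2$.
Applied to the functions $2^k\chi_Q$, with $Q$ in the disjoint subfamilies given by the Vitali lemma, this proves (D).
Applied to the functions $2^k\chi_{F_Q}$ from Lemma \ref{geo}(iii), it proves (S). So $X$ is balanced.
By Theorem \ref{LP}, $\|\cm f\|_X\ls\|M_N(|f|)\|_X\ls\|A(|f|)\|_X\ls\|f\|_X$ on $L_c^\infty$, and hence on $X$.
Theorem \ref{lat} with $s=1$ gives the bound on $X'$.
\end{proof}

\subsection{Two-weight inequalities}

We close with a case in which \eqref{CXY} reduces to a condition on single cubes.

\begin{corollary}
Let $w,v$ be positive and locally integrable, with $w$ doubling. Let $q\in(0,\infty)$ and $0<p\le\min\{1,q\}$.
The Riesz transforms are bounded from $H_{L^p(w)}(\rn)$ to $L^q(v)$ if and only if, for all cubes $Q$,
$$\int_Qv\,\log^q\Big(e+\frac v{\avg_Qv}\Big)\ls w(Q)^{q/p}.$$
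\end{corollary}

\begin{proof}
The function $\|\cdot\|_{L^q(v)}^p$ is subadditive, and $\la E_k\ra_{L^p(w)}^p\sim\sum_k2^{kp}w(E_k)$.
By the Vitali lemma and the doubling of $w$, \eqref{CXY} is therefore equivalent to $\int u^qv\ls w(Q)^{q/p}$ for all Carleson sums $u$ with cubes in $Q$.
By Lemma \ref{osc}, the John--Nirenberg inequality and Lemma \ref{geo}(iv), the supremum of $\int u^qv$ is comparable to that of $\int_QF^qv$
over all $F\ge0$ with $\avg_Qe^F\le4$. The function $F_0:=\log(e+v/\avg_Qv)$ is one of these.
For any other $F$, we have $v\le e^{F/2}\avg_Qv$ where $F>2F_0$. So $\int_QF^qv\ls\int_QF_0^qv$, and Theorem \ref{two} completes the proof.
\end{proof}

\end{document}
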